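\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,geometry}
\usepackage[onehalfspacing]{setspace}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{An almost-sure Dutch book against misspecified learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An agent learns about a state from an infinite sequence of signals. After each signal, a bookmaker with bounded liability offers him a bet on the state. Existing Dutch books of this kind punish a misspecified likelihood only in expectation. We show that the loss can be made almost sure. Suppose that the states form a connected open subset of $\R^{d}$ and that the true likelihood is stationary and locally Lipschitz. Then an agent who updates with a fixed model either has exactly the correct posteriors, or accepts bets that lose money with probability one under every state. With countably many states, a Bayesian whose model identifies the state escapes if and only if his likelihood ratios against the true state have mean at most one. Both results rest on a general characterization of the learning paths on which losses can be driven to infinity. We also compute the fastest growth rate of the losses, exponential or polynomial, and give rates that a bookmaker can attain without knowing the true likelihood.
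\end{abstract}

\newpage

\section{Introduction}

The literature on misspecified learning studies agents who apply Bayes rule to a wrong likelihood (Berk 1966, Esponda and Pouzo 2016). Many of these agents end up learning the true state. Can such an agent still be made to pay for his error, along the one sequence of observations that he actually sees? We show that, with a continuum of states, he can whenever the error affects his beliefs at all.

The argument of Ramsey and de Finetti is persuasive because the agent (\emph{he}) loses to the bookmaker (\emph{she}) for sure. Catonini and Lanzani (2022), henceforth CL, bring this argument to misspecified learning, with finitely many states and periods and with bets on the state alone. They prove two theorems. By the first, Bayesian updating protects the agent from a sure loss even if his likelihood is wrong. By the second, only correct posteriors protect him from a loss in \emph{expectation} under every state. The expectation averages over contingencies that exclude one another, so the loss is realized by a population, or over many repetitions of the learning problem. An individual who learns about one state may well come out ahead.

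We close this gap by letting learning go on indefinitely. There is one agent, one state, and one sequence of signals. The bookmaker observes the same signals as the agent and can bet only on the state. Her liability is bounded: the total that she owes never exceeds a fixed amount, at any time and under any state. An \emph{almost-sure Dutch book} is a system of bets under which, whatever the state, the agent has probability zero of a long-run gain, while he may suffer a long-run loss. The agent is \emph{ruined} when his cumulative payoff tends to $-\infty$.

Our first result determines when ruin is possible, without stationarity or parametric assumptions (Theorem \ref{T:general}). Among the likelihoods that could have produced the agent's belief revisions, take the one closest to the truth. The agent can be ruined exactly when its squared Hellinger distances from the true likelihood have an infinite sum. If he also learns the true state, the bookmaker can collect in cash. After finitely many periods he owes her any prescribed amount under \emph{all} states, so the state never has to be verified.

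Our main result is Theorem \ref{T:main}. Let the states form a connected open subset of $\R^{d}$. Let the signals be i.i.d.\ or Markov given the state, with a locally Lipschitz likelihood. The agent updates with a fixed model that need not be continuous, or even sum to one. Then he avoids an almost-sure Dutch book if and only if all his posteriors are the correct ones. Otherwise, he accepts bets that cost him at least one unit of money, with probability one, under every state. Thus the condition that CL derive from expected losses is already forced by almost-sure losses.

The reason is statistical. If the agent cannot be ruined, Theorem \ref{T:general} yields an estimator of the ratio between the true and the subjective likelihood whose squared errors are summable. But a quantity that varies with a continuous parameter cannot be estimated from $t$ observations with squared error of smaller order than $1/t$, and $\sum 1/t=\infty$. So the ratio does not vary with the state, and it cancels from Bayes rule.

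The continuum matters. With countably many states, a Bayesian whose model identifies the state is safe if and only if his model is \emph{conservative}: his likelihood ratio of any state against the true one has objective mean at most one (Theorem \ref{T:countable}).

The same condition governs the speed of ruin (Theorem \ref{T:speed}). If it fails, losses grow exponentially, and the best rate is attained by a bookmaker who does not know the true likelihood. If it holds in a smooth i.i.d.\ problem, losses after $t$ periods grow at best like $t^{\theta}$, where
\[
\theta=\tfrac12\big(d-\tr(HI^{-1})\big).
\]
Here $I$ is the true Fisher information and $H$ is the expected curvature of the agent's log-likelihood. An uninformed bookmaker still obtains a positive exponent whenever $H$ is nonsingular and the information matrix equality of White (1982) fails. We apply the results to correlation neglect, to over- and underreaction, and to learning with endogenous actions.

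\paragraph{Related literature}

The closest paper is CL, from which we take the betting protocol, the tie-breaking rule, and the notion of complete consistency. Expected-loss arguments for Bayesian inference go back at least to Freedman and Purves (1969) and Heath and Sudderth (1978).

Almost-sure losses from wrong beliefs are familiar when bets can be placed on the \emph{observations}, as in market selection (Sandroni 2000, Blume and Easley 2006) and in game-theoretic probability (Vovk 2023a,b). Those arguments exploit wrong predictions of the signals, and our agent quotes no such predictions. The difference is substantive: in Example \ref{Ex:finite}, the agent's law for the signals is singular to the true one, yet he can be neither ruined nor almost surely Dutch-booked.

Theorem \ref{T:general} adapts known tools. These are the log-optimal portfolio and its link to unbounded profit (Algoet and Cover 1988, Karatzas and Kardaras 2007), the dual description by dominating or defective measures (Imkeller and Perkowski 2015, Larsson et al.\ 2025), and the Hellinger criterion of Kabanov et al.\ (1977). The additional step is to turn the value of a portfolio into a permanent payoff under a state that is never observed. Rationalizations of beliefs by subjective likelihoods are studied by Shmaya and Yariv (2016) and by CL. The estimation bound behind Theorem \ref{T:main} uses the two-point method of Le Cam (1973) and is in the spirit of Rissanen (1986).

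The inequality that defines conservative models is not new. It belongs to the prediction accuracy conditions that Frick et al.\ (2023) use to prove convergence of beliefs, and Li and Liu (2026) use it to rank biases under costly sampling. The exponential rate in Theorem \ref{T:speed} is related to the gain from mixing a misspecified model, discussed by Gr\"unwald and van Ommen (2017). The uninformed bookmaker attains it by averaging strategies, as in Cover (1991). The polynomial rates build on the cumulative loss of plug-in predictors, computed by Gr\"unwald and de Rooij (2005) for misspecified one-parameter exponential families. To our knowledge, the characterizations in Theorems \ref{T:main} and \ref{T:countable} and the optimal exponent $\theta$ are new.

\section{Framework}

The set $\cS$ of \emph{states} is a separable metric space, and $\pi\in\Delta(\cS)$ is the agent's initial belief. The words ``almost every state'' refer to $\pi$. In each period the agent observes a signal from a finite set $X$. A \emph{contingency} $h\in\mathcal H$ is a finite sequence of signals. We write $|h|$ for its length, $\varnothing$ for the initial contingency, and $hx$ for $h$ followed by $x$. A \emph{learning path} is an infinite sequence $l=(x_1,x_2,\dots)$, and $h_t=(x_1,\dots,x_t)$.

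Under state $s$, signal $x$ follows $h$ with objective probability $p(x|h,s)>0$, measurable in $s$. This determines the probability $p(h|s)$ of each contingency and a distribution $\eta^{s}$ over paths, with expectation $\E^{s}$. Let $P(ds,dl)=\pi(ds)\eta^{s}(dl)$, with expectation $\E$. We do not regard $\pi$ as objective; the role of $P$ is to say which events are negligible. Write
\[
\bar p(h)=\int p(h|s)\,\pi(ds),\qquad \bar p(x|h)=\frac{\bar p(hx)}{\bar p(h)},\qquad \pi(ds|h)=\frac{p(h|s)}{\bar p(h)}\,\pi(ds).
\]
We call $\pi(\cdot|h)$ the \emph{correct posterior}.

From Section \ref{S:main} on, we assume that the past matters only through a \emph{situation} $z(h)$ in a finite set $Z$, so that $p(x|h,s)=p(x|z(h),s)$. The situation may record the last few signals, or the action that the agent takes at $h$. The environment is \emph{stationary} if $z(hx)$ depends only on $z(h)$ and $x$, and every situation can be reached from every other. This covers i.i.d.\ signals and Markov signals of any finite order. In a stationary environment, $z(h_t)$ is an irreducible Markov chain under each $\eta^{s}$. Hence each $z$ almost surely has a limit frequency $\omega(z|s)>0$.

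\begin{example}
Otto opens a restaurant of unknown quality $s\in\cS=(0,1)$, and $\pi$ is uniform. Every day he receives a lunch review and a dinner review, so $X=\{0,1\}^{2}$. Reviews are independent given $s$, and each is favorable with probability $s$. There is a single situation.\hfill$\triangle$
\end{example}

\section{Belief systems}

A \textbf{belief system} is an array $(\mu(\cdot|h))_{h\in\mathcal H}$ of probability measures on $\cS$ with $\mu(\cdot|\varnothing)=\pi$. We maintain that $\mu(\cdot|h)$ has a strictly positive density $f(\cdot|h)$ with respect to $\pi$, with $f(\cdot|\varnothing)=1$. We also maintain that $f(s|hx)/f(s|h)$ is bounded in $s$ for each $h$ and $x$.

\begin{definition}
A belief system is \textbf{completely consistent} if $\mu(\cdot|h)=\pi(\cdot|h)$ for every $h$.
\end{definition}

This is the notion of CL. Since our likelihoods are positive, only the first level of their lexicographic prior is ever used. To define a weaker requirement, consider all the likelihoods that could have generated the agent's beliefs.

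\begin{definition}
A \textbf{rationalization} of $\mu$ is an array
\[
\tilde p(x|h,s)=\alpha(x|h)\frac{f(s|hx)}{f(s|h)},\qquad \alpha(x|h)>0,
\]
such that $\sum_x\tilde p(x|h,s)\le1$ for every $h$ and almost every $s$. Its \textbf{likelihood ratio} is
\[
R_t=\prod_{k<t}\frac{\tilde p(x_{k+1}|h_k,s)}{p(x_{k+1}|h_k,s)}.
\]
The belief system is \textbf{compatible with the truth} if some rationalization has $\liminf_tR_t>0$ $P$-almost surely.
\end{definition}

Bayes rule applied to $\tilde p$ returns $\mu$. Any missing mass can be read as the probability of a signal that never arrives. Compatibility is the absolute continuity condition of Kalai and Lehrer (1993), imposed on \emph{some} model that explains the beliefs. That model need not be the one the agent uses.

The \emph{closest rationalization} $p^{*}$ is the one whose weights maximize $\sum_x\bar p(x|h)\log\alpha(x|h)$ at every $h$, so that it has the best expected fit to the next signal. Claim \ref{C:closest} below shows that it exists and is unique. Let $R^{*}_t$ be its likelihood ratio. Let $\cS_0$ be the set of states at which $\sum_xp^{*}(x|h,s)\le1$ for all $h$; it has $\pi(\cS_0)=1$. For $s\in\cS_0$, put
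\[
\kappa(h,s)=1-\sum_x\sqrt{p(x|h,s)\,p^{*}(x|h,s)}\in[0,1).
\]

\begin{definition}
The \textbf{safe event} is
\[
\cE=\Big\{(s,l):s\in\cS_0\text{ and }\sum_t\kappa(h_t,s)<\infty\Big\}.
\]
The belief system is \textbf{asymptotically coherent} if $P(\cE)=1$.
\end{definition}

Finally, we describe agents who update in the same way whenever they face the same situation.

\begin{definition}
A \textbf{model} is a bounded, strictly positive function $q(x|z,s)$, measurable in $s$. Let $q(h_t|s)=\prod_{k<t}q(x_{k+1}|z(h_k),s)$. The agent \textbf{updates with} $q$ if
\[
f(s|h)=\frac{q(h|s)}{\int q(h|s')\,\pi(ds')}.
\]
He is \textbf{Bayesian} if, in addition, $\sum_xq(x|z,s)=1$ for all $z,s$. The model is \textbf{conservative} at $(z,s)$ if
\begin{equation}\label{E:cons}
\sum_xp(x|z,s)\frac{q(x|z,s')}{q(x|z,s)}\le1
\end{equation}
for almost every $s'$.
\end{definition}

Inequality (\ref{E:cons}) says that the agent's odds on $s'$ against the true state $s$ do not rise on average. If he updates with $q$, his rationalizations are the arrays $\beta(x|h)q(x|z(h),s)$, with $\beta>0$, that sum to at most one for almost every $s$.

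\begin{example}
Otto thinks that dinner reviews are fair coin tosses. Writing $x=(x^{1},x^{2})$ for lunch and dinner, his model is $q(x|s)=\frac12s^{x^{1}}(1-s)^{1-x^{1}}$. He is Bayesian, and (\ref{E:cons}) holds with equality. His beliefs are the right ones given the lunch reviews, and they converge to the true quality. They are not completely consistent.\hfill$\triangle$
\end{example}

\section{Almost-sure Dutch books and ruin}

A \textbf{gamble} is a bounded measurable function on $\cS$, which gives the agent's payoff in each state. A \textbf{system of gambles} $g$ specifies a gamble $g(\cdot|h)$ for each $h$. The cumulative payoff is
\[
G_t=G(s|h_t)=\sum_{k\le t}g(s|h_k).
\]

\begin{definition}
The agent \textbf{accepts} $g$ if, at each $h$, either $\int g(s|h)\,\mu(ds|h)>0$ or $g(\cdot|h)\equiv0$. The system has \textbf{bounded liability} if there is $c>0$ such that $G(s|h)\le c$ for all $s$ and $h$. It is \textbf{admissible} if both conditions hold.
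\end{definition}

The bound on liability excludes doubling strategies, which can defeat even an agent with correct beliefs. By rescaling, $c$ can be made as small as desired.

\begin{definition}
The agent can be \textbf{almost surely Dutch-booked} if there is an admissible system such that
\[
\eta^{s}\big(\limsup_tG_t\le0\big)=1\ \text{ for every }s,\qquad \eta^{s}\big(\limsup_tG_t<0\big)>0\ \text{ for some }s.
\]
A system \textbf{ruins} him at $(s,l)$ if $G(s|h_t)\to-\infty$. It ruins him \textbf{in cash} if $\sup_{s'}G(s'|h_t)\to-\infty$. He \textbf{can be ruined} if some admissible system ruins him with positive $P$-probability.
\end{definition}

By Fatou's lemma, an almost-sure Dutch book has $\limsup_t\E^{s}G_t\le0$ for every $s$, with strict inequality for some $s$. So it is also a Dutch book in the expected sense of CL.

\begin{remark}
Ruin does not depend on risk neutrality or on large stakes. Suppose that the agent has wealth $w>0$ and a continuous, strictly increasing utility $u$ on $(0,\infty)$ with $u(0+)=-\infty$. He evaluates each gamble together with those he already holds. Take an admissible system with small enough liability, and offer the gambles that bring his wealth at $(s,h)$ to $u^{-1}(u(w)+G(s|h))$. He accepts them all, and his wealth tends to zero wherever $G_t\to-\infty$.
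\end{remark}

It is convenient to record the bookmaker's position rather than the agent's. An \textbf{account} is an array of bounded, nonnegative, measurable functions $W(\cdot|h)$ whose \emph{values} $v(h)=\int W(s|h)\,\mu(ds|h)$ satisfy
\[
v(\varnothing)\le1,\qquad v(hx)\le\int W(s|h)\,\mu(ds|hx).
\]
That is, she starts with one unit of money and trades claims on the state at the agent's odds. Write $W_t=W(s|h_t)$. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{L:accounts}
(a) If $g$ is admissible with liability bound $c$, then $1-G/c$ is an account. Conversely, for every account $W$ there is an admissible system with $G\le2-W$.

(b) Given countably many accounts $W^{i}$, there are an account $W$ and constants $a_i>0$ with $W\ge a_iW^{i}$ for all $i$.

(c) Fix an account and a rationalization, and let $y(h)$ be the product of the weights $\alpha$ along $h$. Then
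\begin{equation}\label{E:super}
\sum_xy(hx)v(hx)\le y(h)v(h)\qquad\text{for all }h.
\end{equation}
Moreover, $\E[W_tR_t]\le1$ for all $t$, and $\liminf_tW_tR_t<\infty$ $P$-almost surely.
\end{lemma}

Part (c) limits what the bookmaker can earn. To describe what she can achieve, let $K(h)\subseteq\R^{X}_{+}$ be the closure of the set of one-period returns
\[
\Big\{\Big(\int w(s)\,\mu(ds|hx)\Big)_{x\in X}:\ w\ge0\text{ bounded and measurable},\ \int w(s)\,\mu(ds|h)=1\Big\}.
\]
This set is convex and contains $(1,\dots,1)$. It is compact because $f(\cdot|hx)/f(\cdot|h)$ is bounded.

\begin{lemma}\label{L:lock}
Choose $r(\cdot|h)\in K(h)$ for every $h$, and let $V(h_t)=\prod_{k<t}r(x_{k+1}|h_k)$. Choose dates $1\le t_1<t_2<\cdots$. For each contingency $h$ at one of these dates, choose a bounded measurable $\varphi(\cdot|h)\ge0$ with $\int\varphi(s|h)\,\mu(ds|h)\le1$. Then there is an account such that, for all states, paths and $t$,
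\[
W(s|h_t)\ge\sum_{k:\,t_k\le t}\frac{V(h_{t_k})\,\varphi(s|h_{t_k})}{2k(k+1)}.
\]
\end{lemma}

Here the bookmaker splits her money into countably many parts. She reinvests part $k$ until date $t_k$, then spends it on the claim $\varphi$ and holds that claim forever.

\section{The Dutch-book theorem for compatibility with the truth}

\begin{theorem}\label{T:general}
For every belief system $\mu$, the following are equivalent:
\begin{enumerate}
\item $\mu$ is asymptotically coherent;
\item $\mu$ is compatible with the truth;
\item the agent cannot be ruined.
\end{enumerate}
More precisely, up to $P$-null sets:
\begin{itemize}
\item[(a)] no admissible system ruins the agent on $\cE$;
\item[(b)] one admissible system ruins him everywhere outside $\cE$, and does so in cash if $\mu(\cdot|h_t)$ also converges weakly to the point mass at the true state.
\end{itemize}
\end{theorem}

The theorem does not conflict with the immunity of Bayesians to the deterministic Dutch books of CL. A Bayesian agent always assigns positive probability to paths on which he wins. With an infinite horizon, those paths can have objective probability zero.

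\bigskip

\textbf{Proof.} Let $\rho(s|h)=p(h|s)/(\bar p(h)f(s|h))>0$ be the density of the correct posterior with respect to the agent's belief.

\begin{claim}\label{C:closest}
The closest rationalization exists and is unique. Moreover, there are returns $r^{*}(\cdot|h)\in K(h)$ whose product $V^{*}$ satisfies $V^{*}(h_t)\rho(s|h_t)=1/R^{*}_t$.
\end{claim}

\emph{Proof of the Claim.} Let $r^{*}(\cdot|h)$ maximize $\sum_x\bar p(x|h)\log r(x)$ over $K(h)$. Its coordinates are positive, since $(1,\dots,1)\in K(h)$. Put $\alpha^{*}(x|h)=\bar p(x|h)/r^{*}(x|h)$. The first-order condition is
\[
\sum_x\alpha^{*}(x|h)r(x)\le1\qquad\text{for all }r\in K(h).
\]
Apply it to the return of $w=1_A/\mu(A|h)$, where $\mu(A|h)>0$. This gives
\[
\int_A\sum_x\alpha^{*}(x|h)\frac{f(s|hx)}{f(s|h)}\,\mu(ds|h)\le\mu(A|h).
\]
As $A$ is arbitrary, $\alpha^{*}$ defines a rationalization.

The weights $\alpha$ of any rationalization satisfy $\sum_x\alpha(x|h)r(x)\le1$ on $K(h)$. By Jensen's inequality,
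\[
\sum_x\bar p(x|h)\log\frac{\alpha(x|h)}{\alpha^{*}(x|h)}\le\log\sum_x\alpha(x|h)r^{*}(x|h)\le0.
\]
So $\alpha^{*}$ is a maximizer, and it is the only one by strict concavity. The product of the weights $\alpha^{*}$ along $h$ is $\bar p(h)/V^{*}(h)$, which gives the formula for $R^{*}_t$.\hfill$\square$

\begin{claim}\label{C:hell}
For $s\in\cS_0$, $\eta^{s}$-almost surely, $R^{*}_t$ has a positive limit if $(s,l)\in\cE$, and tends to zero otherwise.
\end{claim}

\emph{Proof of the Claim.} Let $\xi_{t+1}=(R^{*}_{t+1}/R^{*}_t)^{1/2}>0$ and $\kappa_t=\kappa(h_t,s)$. Then $\E^{s}[\xi_{t+1}|h_t]=1-\kappa_t$ and $\E^{s}[\xi_{t+1}^{2}|h_t]\le1$.

The process $\sqrt{R^{*}_t}/\prod_{k<t}(1-\kappa_k)$ is a nonnegative martingale, so it converges. Hence $R^{*}_t\to0$ where $\sum\kappa_t=\infty$.

Next, $\E^{s}[(\xi_{t+1}-1)^{2}|h_t]\le2\kappa_t$. So, where $\sum\kappa_t<\infty$, the variables $\xi_t-1$ have summable conditional means and second moments. By martingale convergence, both $\sum(\xi_t-1)$ and $\sum(\xi_t-1)^{2}$ converge almost surely there. Therefore $\prod\xi_t$ has a positive limit.\hfill$\square$

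\bigskip

\textbf{(a)} By Lemma \ref{L:accounts}(c) and Claim \ref{C:hell}, every account has $\liminf W_t<\infty$ almost surely on $\cE$. Now use Lemma \ref{L:accounts}(a).

\textbf{(b)} By Claim \ref{C:hell}, there are dates $1\le t_1<t_2<\cdots$ with
\[
P\big(\cE^{c}\cap\{R^{*}_{t_k}>2^{-k}\}\big)\le2^{-k}.
\]
Bounded continuous functions are dense in $L^{1}(\mu(\cdot|h))$, and $\pi(\cdot|h)\ll\mu(\cdot|h)$. So, for $|h|=t_k$, we can approximate $\rho(\cdot|h)$ by a bounded continuous $\varphi(\cdot|h)\ge0$ such that
\[
\int\varphi(s|h)\,\mu(ds|h)\le1,\qquad \pi\big(\{s:\varphi(s|h)<\rho(s|h)/2\}\,\big|\,h\big)\le2^{-k}.
\]
By Claim \ref{C:closest} and the Borel--Cantelli lemma, almost surely outside $\cE$,
\[
V^{*}(h_{t_k})\varphi(s|h_{t_k})\ge2^{k-1}\qquad\text{for all large }k.
\]
Lemma \ref{L:lock} then gives an account $W$ with $W_t\to\infty$ almost surely outside $\cE$.

Suppose that the beliefs also converge weakly to the point mass at $s$. Each $\varphi(\cdot|h_{t_k})$ is bounded and continuous, so $\liminf_tv(h_t)\ge2^{k-1}/(2k(k+1))$ for all large $k$. Thus $v(h_t)\to\infty$. For $j\ge1$, let $W^{j}$ follow $W$ until the first contingency with $v\ge4^{j}$, and equal the constant $4^{j}$ from that contingency on. Each $W^{j}$ is an account, and at any $h$ only finitely many of them differ from $W$. Hence
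\[
\tfrac12W+\sum_{j\ge1}2^{-j-1}W^{j}
\]
is an account. It tends to infinity wherever $W_t$ does, and uniformly over states wherever $v(h_t)\to\infty$. Lemma \ref{L:accounts}(a) turns it into the required system.

\bigskip

$\mathbf{1\Rightarrow2)}$ Use the closest rationalization and Claim \ref{C:hell}.

$\mathbf{2\Rightarrow3)}$ This follows from parts (a) and (c) of Lemma \ref{L:accounts}.

$\mathbf{3\Rightarrow1)}$ This follows from (b).\hfill$\blacksquare$

\bigskip

Ruin under some states can finance a loss under all the others. Let
\[
T=\big\{s:\eta^{s}(\{l:(s,l)\in\cE\})>0\big\}\subseteq\cS_0
\]
be the set of states under which the agent has some chance of being safe.

\begin{lemma}\label{L:side}
If $\pi(T)<1$, then the agent can be ruined, and there is an admissible system with
\begin{equation}\label{E:strong}
\eta^{s}\big(\limsup_tG_t\le-1\big)=1\qquad\text{for every }s\in\cS.
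\end{equation}
\end{lemma}

\textbf{Proof.} Take the system of Theorem \ref{T:general}(b), which has $G\le2$. Let $A$ be the set of states under which it ruins the agent with probability one. This set is measurable and contains almost every $s\notin T$, so $\pi(A)>0$. At $\varnothing$, add a gamble that pays the agent $4/\pi(A)$ on $A$ and $-3$ elsewhere. The system remains admissible. If $s\in A$, the agent is still ruined almost surely. If $s\notin A$, his cumulative payoff never exceeds $-1$.\hfill$\blacksquare$

\section{The almost-sure Dutch-book theorem for complete consistency}\label{S:main}

We say that there is a \emph{continuum of states} if $\cS$ is an open subset of $\R^{d}$, $\pi$ is equivalent to Lebesgue measure on $\cS$, and each $p(x|z,\cdot)$ is locally Lipschitz. This places no restriction on the agent's model.

\begin{theorem}\label{T:main}
Consider a stationary environment with a connected continuum of states, and an agent who updates with a model $q$. The following are equivalent:
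\begin{enumerate}
\item $\mu$ is completely consistent;
\item the agent cannot be ruined;
\item the agent cannot be almost surely Dutch-booked.
\end{enumerate}
When these conditions fail, some admissible system satisfies (\ref{E:strong}).
\end{theorem}

The key step does not need stationarity, so we state it separately. Measure the agent's error by the vector
\[
\ell(z,s)=\Big(\log\frac{p(x|z,s)}{q(x|z,s)}\Big)_{x\in X}.
\]
Let $N_t(z)$ be the number of dates $k<t$ with $z(h_k)=z$.

\begin{proposition}\label{P:local}
Let the agent update with $q$, and let the map $z(\cdot)$ be arbitrary. Fix $z\in Z$.

(i) If $(s,l)\in\cE$ and $z$ occurs infinitely often along $l$, then (\ref{E:cons}) holds for all $s'\in\cS_0$.

(ii) Suppose that there is a continuum of states and that $\ell(z,\cdot)$ agrees almost everywhere with a locally Lipschitz function $\bar\ell$. Then, $P$-almost surely on $\cE\cap\{\liminf_tN_t(z)/t>0\}$, the derivative of $\bar\ell$ at $s$ is zero.
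\end{proposition}

\begin{example}
For Otto, the coordinates of $\ell(s)$ are $\log2s$ and $\log2(1-s)$, whose derivatives never vanish. So $P(\cE)=0$. Since he learns the true quality, he can be ruined in cash with probability one. Intuitively, the bookmaker reads both reviews and buys a claim on an interval that Otto underprices. She waits until the lunch reviews catch up with her information, sells the claim back, and starts again on a finer scale.\hfill$\triangle$
\end{example}

\textbf{Proof of Proposition \ref{P:local}.} Write $p^{*}(x|h,s)=\beta(x|h)q(x|z(h),s)$ and let $e(h)=(\log\beta(x|h))_{x\in X}$. The vector $e(h)$ does not depend on the state. For $s\in\cS_0$,
\begin{align*}
\sum_xp(x|h,s)\Big(1-\exp\frac{e_x(h)-\ell_x(z(h),s)}{2}\Big)^{2}
&=\sum_x\Big(\sqrt{p(x|h,s)}-\sqrt{p^{*}(x|h,s)}\Big)^{2}\\
&\le2\kappa(h,s).
\end{align*}
For fixed $s$, the probabilities $p(x|h,s)$ take finitely many positive values. Therefore
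\begin{equation}\label{E:estimator}
\sum_t\big|e(h_t)-\ell(z(h_t),s)\big|^{2}<\infty\qquad\text{for all }(s,l)\in\cE,
\end{equation}
where $|\cdot|$ is the Euclidean norm. This is the estimator mentioned in the Introduction.

\textbf{(i)} Along the dates with $z(h_t)=z$, (\ref{E:estimator}) gives $\beta(x|h_t)\to p(x|z,s)/q(x|z,s)$. At those dates, $\sum_x\beta(x|h_t)q(x|z,s')\le1$ for all $s'\in\cS_0$. Take the limit.

\textbf{(ii)} For rational $\delta,\varepsilon>0$ and $h\in\mathcal H$, let $F(s)$ be the set of paths through $h$ such that
\[
\sum_{t\ge|h|}\big|e(h_t)-\ell(z(h_t),s)\big|^{2}\le\varepsilon^{2}\qquad\text{and}\qquad N_t(z)\ge\delta t\ \text{ for all }t\ge|h|.
\]
Let $A(\delta,\varepsilon,h)=\{s:\eta^{s}(F(s)|h)>3/4\}$, a measurable set.

\begin{claim}\label{C:two}
For each closed ball $B\subseteq\cS$ there is a constant $C>0$ such that, for all $\delta,\varepsilon,h$ and all sufficiently close $s,s'\in A(\delta,\varepsilon,h)\cap B$,
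\[
|\ell(z,s)-\ell(z,s')|\le\varepsilon\sqrt{32C/\delta}\,|s-s'|.
\]
\end{claim}

\emph{Proof of the Claim.} On $B$, the likelihood is Lipschitz and bounded away from zero. Kullback--Leibler divergence is at most $\chi^{2}$-divergence. So there is $C>0$ such that
\[
\mathrm{KL}\big(p(\cdot|z',s)\,\|\,p(\cdot|z',s')\big)\le C|s-s'|^{2}\qquad\text{for all }z'\in Z,\ s,s'\in B.
\]
Let $s\ne s'$ and $n=\lfloor1/(2C|s-s'|^{2})\rfloor$. If the two states are close enough, then $n\ge1/(4C|s-s'|^{2})$ and $n\ge2|h|/\delta$.

Consider the laws of the $n$ signals that follow $h$, under $s$ and under $s'$. By the chain rule, their divergence is at most $1/2$. By Pinsker's inequality, the probabilities they give to any event differ by at most $1/2$. Under $s$, therefore, the $n$-signal continuations that lie on a path of $F(s')$ have probability above $1/4$. Those that lie on a path of $F(s)$ have probability above $3/4$. So some continuation does both.

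Along that continuation, situation $z$ occurs at least $\delta(|h|+n)-|h|\ge\delta n/2$ times among the dates $|h|,\dots,|h|+n-1$. At each such date,
\[
|\ell(z,s)-\ell(z,s')|^{2}\le2|e(h_t)-\ell(z,s)|^{2}+2|e(h_t)-\ell(z,s')|^{2}.
\]
Summing gives $(\delta n/2)|\ell(z,s)-\ell(z,s')|^{2}\le4\varepsilon^{2}$. The lower bound on $n$ yields the claim.\hfill$\square$

\bigskip

Cover $\cS$ with countably many closed balls $B\subseteq\cS$. By the theorems of Rademacher and Lebesgue, almost every $s$ has the following three properties. It satisfies $\ell(z,s)=\bar\ell(s)$. It is a point of differentiability of $\bar\ell$. Finally, it is a density point of each of the countably many sets
\begin{equation}\label{E:pieces}
A(\delta,\varepsilon,h)\cap B\cap\{\ell(z,\cdot)=\bar\ell\}
\end{equation}
to which it belongs.

Fix such an $s$ and a ball $B$ of the cover that contains it. Suppose that $\cE\cap\{\liminf N_t(z)/t>0\}$ has positive $\eta^{s}$-probability. Then so does $\cE\cap\{\liminf N_t(z)/t>\delta\}$ for some rational $\delta>0$, which we also fix.

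Take any rational $\varepsilon>0$. By (\ref{E:estimator}), there is $t_0$ such that the event
\[
\sum_{t\ge t_0}|e(h_t)-\ell(z(h_t),s)|^{2}\le\varepsilon^{2},\qquad N_t(z)\ge\delta t\ \text{ for all }t\ge t_0
\]
has positive $\eta^{s}$-probability. By L\'evy's zero--one law, its probability exceeds $3/4$ conditional on some $h$ with $|h|\ge t_0$. So $s$ belongs to the set (\ref{E:pieces}) and is a density point of it. In particular, $s$ can be approached within that set along any limiting direction. By Claim \ref{C:two}, the derivative of $\bar\ell$ at $s$ has operator norm at most $\varepsilon\sqrt{32C/\delta}$. Since $C$ and $\delta$ do not depend on $\varepsilon$, the derivative is zero.\hfill$\blacksquare$

\bigskip

\textbf{Proof of Theorem \ref{T:main}.}

$\mathbf{1\Rightarrow2)}$ The weights $\alpha(x|h)=\bar p(x|h)$ give a rationalization with $R_t=1$ almost surely. Apply Theorem \ref{T:general}.

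$\mathbf{1\Rightarrow3)}$ Let $g$ be admissible and not identically zero. By complete consistency,
\[
\E[G_t]=\sum_{|h|\le t}\bar p(h)\int g(s|h)\,\mu(ds|h).
\]
This is nondecreasing in $t$ and eventually positive. Since $G_t$ is uniformly bounded above, Fatou's lemma gives $\E[\limsup G_t]>0$. So $g$ is not an almost-sure Dutch book.

$\mathbf{2}$ \textbf{or} $\mathbf{3\Rightarrow1)}$ By Lemma \ref{L:side}, either condition implies $\pi(T)=1$. We show that $\pi(T)=1$ implies complete consistency. By the same lemma, this also proves the last sentence of the theorem.

Fix $z$ and drop it from the notation. By stationarity, $z$ has positive frequency almost surely under every state. So Proposition \ref{P:local}(i) gives (\ref{E:cons}) for all $s,s'\in T$. We first deduce that $\ell$ is locally Lipschitz on $T$.

Take a closed ball $B\subseteq\cS$, and let $c\in(0,1]$ be a lower bound for $p$ on $B$. For $s,s'\in T\cap B$, put $r_x=\exp(\ell_x(s)-\ell_x(s'))$. Inequality (\ref{E:cons}), applied in both directions, reads
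\[
\sum_xp(x|s')\,r_x\le1,\qquad\sum_xp(x|s)/r_x\le1.
\]
In particular $c\le r_x\le1/c$. It follows that
\begin{align*}
c^{2}\sum_x(r_x-1)^{2}&\le\sum_xp(x|s)\Big(r_x-2+\frac1{r_x}\Big)\le\sum_xp(x|s)r_x-1\\
&\le\sum_x\big(p(x|s)-p(x|s')\big)(r_x-1).
\end{align*}
By the Cauchy--Schwarz inequality and $|\log r_x|\le|r_x-1|/c$, we get
\[
|\ell(s)-\ell(s')|\le c^{-3}\,|p(\cdot|s)-p(\cdot|s')|.
\]
Thus $\ell$ is Lipschitz on $T\cap B$. Since $T$ is dense, the restriction of $\ell$ to $T$ extends to a locally Lipschitz function $\bar\ell$ on $\cS$.

Now Proposition \ref{P:local}(ii) and $\pi(T)=1$ imply that $\bar\ell$ has zero derivative almost everywhere. As $\cS$ is open and connected, $\bar\ell$ is constant. Hence, for every $z$ and $x$, the ratio $q(x|z,s)/p(x|z,s)$ takes the same value at almost every $s$. It cancels from the updating formula, and $\mu(\cdot|h)=\pi(\cdot|h)$ for all $h$.\hfill$\blacksquare$

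\subsection{Countably Many States}

When every state has positive prior probability, only part (i) of Proposition \ref{P:local} applies. The restriction it imposes turns out to be sufficient. Say that $q$ \emph{identifies the state} if, for all $s\ne s'$, there is $z$ with $q(\cdot|z,s)\ne q(\cdot|z,s')$.

\begin{theorem}\label{T:countable}
Consider a stationary environment in which $\cS$ is finite or countable and $\pi(s)>0$ for every $s$. Let the agent be Bayesian, with a model $q$ that identifies the state. The following are equivalent:
\begin{enumerate}
\item $q$ is conservative at every $(z,s)$;
\item the agent cannot be ruined;
\item the agent cannot be almost surely Dutch-booked.
\end{enumerate}
\end{theorem}

\begin{example}\label{Ex:finite}
Suppose that the quality of the restaurant is known to lie in $\{0.01,\dots,0.99\}$. Otto can be Dutch-booked in expectation, by the second theorem of CL. But he can be neither ruined nor almost surely Dutch-booked. This is so even though, unless $s=1/2$, he assigns probability zero to the long-run frequencies that he will observe.\hfill$\triangle$
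\end{example}

\textbf{Proof.}

$\mathbf{2}$ \textbf{or} $\mathbf{3\Rightarrow1)}$ By Lemma \ref{L:side}, $T=\cS_0=\cS$. Apply Proposition \ref{P:local}(i).

$\mathbf{1\Rightarrow2)}$ Fix $s$ and an account $W$. By (\ref{E:cons}), the weights $\beta(x|h)=p(x|z(h),s)/q(x|z(h),s)$ define a rationalization. It coincides with $p$ at state $s$, so $y(h)\mu(s|h)=\pi(s)p(h|s)$ for all $h$. Iterate (\ref{E:super}) from $h$, and keep only the contribution of state $s$ to the later values. This gives
\begin{equation}\label{E:atom}
v(h)\ge\mu(s|h)\,\E^{s}[W_t\,|\,h]\qquad\text{for all }t\ge|h|.
\end{equation}
Taking $h=\varnothing$ and using Fatou's lemma, we get $\liminf W_t<\infty$ $\eta^{s}$-almost surely.

$\mathbf{1\Rightarrow3)}$ Suppose that $g$ is an admissible almost-sure Dutch book with liability bound $c$, and let $W=1-G/c$. Then $\liminf W_t\ge1$ almost surely under every state. By (\ref{E:atom}) and Fatou's lemma,
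\[
v(h)\ge\max_s\mu(s|h)\qquad\text{for every }h.
\]
Let $Q$ be the agent's subjective law on states and paths, generated by $\pi$ and $q$. Under $Q$, the limit frequencies of the signals in each situation reveal the state. So $\max_s\mu(s|h_t)\to1$ $Q$-almost surely, and $\liminf_t\E_Q[v(h_t)]\ge1$. On the other hand,
\[
\E_Q[v(h_t)]=1-\frac1c\sum_{|h|\le t}Q(h)\int g(s|h)\,\mu(ds|h).
\]
Since $g$ is accepted and not identically zero, this is nonincreasing and eventually below one. We have a contradiction.\hfill$\blacksquare$

\subsection{Speed of Ruin and Robustness to the Bookmaker's Ignorance}

We now measure the damage and ask what the bookmaker needs to know. Let $L_t=1+\max\{0,-G_t\}$ be one plus the agent's loss. Call a system \emph{uninformed} if it is built from $\pi$, $q$ and $z(\cdot)$ alone, so that the same system is offered whatever $p$ is.

Let $U_z$ be the closure of the set of mixtures $\int q(\cdot|z,s')\,\nu(ds')$, where $\nu\ll\pi$ is a probability measure. In a stationary environment, define
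\[
\Gamma(s)=\sum_z\omega(z|s)\max_{u\in U_z}\sum_xp(x|z,s)\log\frac{u(x)}{q(x|z,s)}.
\]
With a single situation and smooth likelihoods, let $\sigma_p=\nabla_s\log p(x|s)$ and $\sigma_q=\nabla_s\log q(x|s)$ be the true and the subjective score. Define
\[
I(s)=\E^{s}[\sigma_p\sigma_p^{\top}],\qquad J(s)=\E^{s}[\sigma_q\sigma_q^{\top}],\qquad H(s)=-\E^{s}[\nabla_s^{2}\log q(x|s)].
\]

\begin{theorem}\label{T:speed}
Let the environment be stationary and let the agent update with $q$.

(a) Some uninformed admissible system has $\lim_tt^{-1}\log L_t=\Gamma(s)$ $P$-almost surely. Every admissible system has $\limsup_tt^{-1}\log L_t\le\Gamma(s)$ $P$-almost surely. For almost every $s$, $\Gamma(s)>0$ if and only if $q$ fails to be conservative at $(z,s)$ for some $z$.

(b) Suppose that there is a single situation and a continuum of states, and that $p$ and $q$ are twice continuously differentiable in $s$. Suppose also that, at every $s$, $I(s)$ is nonsingular and $q$ is conservative. Let
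\[
\theta(s)=\tfrac12\big(d-\tr(H(s)I(s)^{-1})\big).
\]
Every admissible system has $\liminf_t\log L_t/\log t\le\theta(s)$ $P$-almost surely, and some admissible system has equality $P$-almost surely. Moreover, $\theta(s)\ge0$, with equality if and only if the two scores coincide at $s$.

(c) Under the assumptions of (b), some uninformed admissible system has
\[
\liminf_t\frac{\log L_t}{\log t}\ge\tfrac12\big(d-\tr(H(s)^{-1}J(s))\big)
\]
$P$-almost surely where $H(s)$ is nonsingular. The right-hand side is positive unless $J(s)=H(s)$.
\end{theorem}

The proof is in the Appendix. The robustness result of CL requires the bookmaker's likelihood to be close to the true one. In parts (a) and (c) she needs no likelihood of her own.

\begin{example}
Return to $\cS=(0,1)$. For Otto, $H(s)=J(s)=1/(s(1-s))$ and $I(s)=2H(s)$. So $\theta(s)=1/4$: a bookmaker who knows how dinner reviews are generated can make his loss after $t$ days grow like $t^{1/4}$, and no larger exponent can be sustained.\hfill$\triangle$
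\end{example}

\section{Applications to Biased Learning}

\paragraph{Correlation neglect}

Consider the startup studied by CL, with an infinite sequence of milestones. It is either good or bad. A good startup succeeds with probability $3/4$ after a success and $1/2$ after a failure. A bad startup fails with probability $3/4$ after a failure and $1/2$ after a success. The startup treats the milestones as independent, with success probability $2/3$ if good and $1/3$ if bad. As CL point out, it learns its type, and its model matches the long-run success rate.

Yet the model is not conservative. In the good state, after a failure, the left-hand side of (\ref{E:cons}) is $\frac12\cdot\frac12+\frac12\cdot2=\frac54$. From the first milestone on, the environment is stationary. In the good state a third of the milestones are failures, and the bad state is symmetric. Theorem \ref{T:speed}(a) gives, in both states,
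\[
\Gamma=\tfrac13\cdot\tfrac12\log\tfrac98\approx0.0196.
\]
So a single startup can be ruined with probability one, with losses that asymptotically double about every $35$ milestones. By Theorem \ref{T:general}, it can also be ruined in cash.

The strategy for the good state is simple. After a success, the investor holds only claims on that state. After a failure, she divides the value of her holdings equally between claims on the two states. The next milestone then multiplies her wealth, measured in claims on the good state, by $3/4$ or $3/2$. These outcomes are equally likely, and their product is $9/8$.

\paragraph{Over- and underreaction}

Let the signals be i.i.d., and let the agent update with $q=p^{\lambda}$. If $\lambda>1$, Jensen's inequality shows that (\ref{E:cons}) fails for any two states with different likelihoods. Overreaction thus leads to exponential losses, unless the signals are uninformative.

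If $0<\lambda<1$, the model is conservative. In the smooth setting of Theorem \ref{T:speed}(b), we have $H=\lambda I$ and $J=\lambda^{2}I$. The exponents in parts (b) and (c) both equal $d(1-\lambda)/2$. Underreaction thus leads to polynomial losses, and knowing the true likelihood does not improve the bookmaker's exponent.

\paragraph{Endogenous actions}

Let $z(h)$ be the action that the agent takes at $h$, under any policy that is held fixed while the bets are offered. Suppose that there is a continuum of states and that $p$ and $q$ are continuously differentiable. By Theorem \ref{T:general} and Proposition \ref{P:local}, one admissible system almost surely ruins the agent unless two conditions hold at the true state. His model must be conservative for every action that he takes infinitely often. His score must also be correct for every action with positive lower frequency.

By Jensen's inequality, the first condition makes the true state a best-fitting parameter for each of those actions separately. This is more demanding than the belief condition of Berk--Nash equilibrium (Esponda and Pouzo 2016), which only asks the agent to believe in parameters that fit best on average. Errors about abandoned actions, however, cannot cause ruin. If a Bayesian agent has $q(\cdot|z,s)=p(\cdot|z,s)$ for all the actions he takes infinitely often, the likelihood ratio of his own model is eventually constant, and Lemma \ref{L:accounts}(c) protects him.

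\section{Conclusion}

With a finite horizon, bets on the state can punish a misspecified Bayesian only on average. We have shown that, when learning continues, they can punish him with probability one, at arbitrarily small risk to the bookmaker. In a stationary environment with a connected continuum of states, the only safe models are those that produce the correct posteriors. With countably many states, a Bayesian who identifies the state is safe exactly when he does not, on average, overstate the evidence against the truth. Our analysis assumes finitely many signals with positive probabilities, and it does not let the bets affect the agent's actions. We leave these extensions open.

\appendix

\section{Appendix}

\subsection{Proofs of the lemmas on accounts}

\textbf{Proof of Lemma \ref{L:accounts}.} (a) The first statement is immediate from the definitions. For the converse, let $G(\cdot|h)=2-2^{-|h|-1}-W(\cdot|h)$. The initial gamble has subjective mean at least $1/2$. The gamble at $hx$ is $2^{-|h|-2}+W(\cdot|h)-W(\cdot|hx)$, which has positive mean under $\mu(\cdot|hx)$. Finally, $G\le2-W\le2$.

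(b) Let $M_i=\max_{|h|\le i}\sup_sW^{i}(s|h)<\infty$ and $a_i=2^{-i}/(1+M_i)$, for $i\ge1$. Then $W=\sum_ia_iW^{i}$ is bounded at each $h$. It is an account by monotone convergence.

(c) We have
\begin{align*}
\sum_xy(hx)v(hx)&\le y(h)\sum_x\alpha(x|h)\int W(s|h)f(s|hx)\,\pi(ds)\\
&=y(h)\int W(s|h)\sum_x\tilde p(x|h,s)\,\mu(ds|h)\le y(h)v(h).
\end{align*}
Since $R_t=y(h_t)f(s|h_t)/p(h_t|s)$, it follows that $\E[W_tR_t]=\sum_{|h|=t}y(h)v(h)\le v(\varnothing)\le1$. Fatou's lemma gives the last statement.\hfill$\blacksquare$

\bigskip

\textbf{Proof of Lemma \ref{L:lock}.} By the definition of $K(h)$, there is a bounded $w_h\ge0$ with $\int w_h\,d\mu(\cdot|h)=1$ and
\[
\int w_h\,d\mu(\cdot|hx)\ge(1-2^{-|h|-2})\,r(x|h)\qquad\text{for all }x.
\]
Let $\hat v(\varnothing)=1$ and $\hat v(hx)=\hat v(h)\int w_h\,d\mu(\cdot|hx)$. Then $\hat v\ge V/2$. Let the $k$-th account hold $\hat v(h_t)w_{h_t}$ at dates $t<t_k$, and $\hat v(h_{t_k})\varphi(\cdot|h_{t_k})$ at dates $t\ge t_k$. Average these accounts with weights $1/(k(k+1))$. At each contingency they hold only finitely many distinct positions, so the average is bounded. It is an account with the stated lower bound.\hfill$\blacksquare$

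\subsection{Proof of Theorem \ref{T:speed}}

By Lemma \ref{L:accounts}(a), it suffices to bound the growth of accounts from above and to construct accounts that grow at the stated rates. Let $\bar q(x|h)=\int q(x|z(h),s)\,\mu(ds|h)$. Measures with bounded density with respect to $\mu(\cdot|h)$ are dense, in total variation, among the probability measures $\nu\ll\pi$. Since $q$ is bounded,
\begin{equation}\label{E:returns}
K(h)=\big\{(u(x)/\bar q(x|h))_{x\in X}:u\in U_{z(h)}\big\}.
\end{equation}
Each $U_z$ is compact and convex. It contains the support of the law of $q(\cdot|z,s)$ under $\pi$, and hence contains $q(\cdot|z,s)$ for almost every $s$.

\bigskip

\textbf{Part (a).} \emph{Sign of $\Gamma$.} For almost every $s$, each maximum in the definition of $\Gamma(s)$ is nonnegative. It is zero exactly when $q(\cdot|z,s)$ is the maximizer. By concavity, this means that $\sum_xp(x|z,s)u(x)/q(x|z,s)\le1$ for all $u\in U_z$. That is equivalent to $q$ being conservative at $(z,s)$.

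\emph{Lower bound.} Fix strictly positive vectors $u_z\in U_z$. Apply Lemma \ref{L:lock} with the corresponding returns in (\ref{E:returns}), with $t_k=k$, and with $\varphi(s|h)=\min\{1/f(s|h),\exp(|h|^{2})\}$. For fixed $s$, $1/f(s|h_t)$ grows at most exponentially, so the truncation eventually does not bind. Thus, for large $t$,
\[
W_t\ge\frac1{2t(t+1)}\prod_{k<t}\frac{u_{z(h_k)}(x_{k+1})}{q(x_{k+1}|z(h_k),s)}.
\]
By the strong law for Markov chains, almost surely
\[
\liminf_tt^{-1}\log W_t\ge\sum_z\omega(z|s)\sum_xp(x|z,s)\log\frac{u_z(x)}{q(x|z,s)}.
\]
Let $(u_z)_z$ range over a countable dense set of strictly positive elements of $\prod_zU_z$, and combine the accounts by Lemma \ref{L:accounts}(b). The result does not depend on $p$, and its rate is at least $\Gamma(s)$.

\emph{Upper bound.} Fix strictly positive distributions $p^{\circ}(\cdot|z)$ with rational entries. Let $u^{\circ}_z$ maximize $\sum_xp^{\circ}(x|z)\log u(x)$ over $U_z$. The first-order condition is $\sum_xp^{\circ}(x|z)u(x)/u^{\circ}_z(x)\le1$ for all $u\in U_z$. So $\beta(x|h)=p^{\circ}(x|z(h))/u^{\circ}_{z(h)}(x)$ defines a rationalization. By the strong law, almost surely
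\[
\lim_t\big(-t^{-1}\log R_t\big)\le\Gamma(s)+\sum_z\omega(z|s)\,\mathrm{KL}\big(p(\cdot|z,s)\,\|\,p^{\circ}(\cdot|z)\big).
\]
For any account, $\E[W_tR_t]\le1$. By Markov's inequality and the Borel--Cantelli lemma, $W_tR_t\le t^{2}$ for all large $t$, $P$-almost surely. Taking the infimum over the countably many $p^{\circ}$ gives $\limsup_tt^{-1}\log W_t\le\Gamma(s)$.

\bigskip

\textbf{Parts (b) and (c).} \emph{Signs of the exponents.} By continuity, (\ref{E:cons}) holds for all $s'$. So its left-hand side is maximized at $s'=s$. The first- and second-order conditions are
\[
\E^{s}[\sigma_q]=0,\qquad H(s)-J(s)\ \text{ is positive semidefinite}.
\]
The second condition gives the last sentence of (c). Differentiating the first in $s$ gives $H=\E^{s}[\sigma_q\sigma_p^{\top}]$. Therefore
\[
I-H=\E^{s}\big[(\sigma_p-\sigma_q)(\sigma_p-\sigma_q)^{\top}\big]+(H-J).
\]
Hence $\theta=\frac12\tr((I-H)I^{-1})$ is nonnegative, and it is positive if the scores differ. If they coincide, then $H=I$ and $\theta=0$.

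\emph{Plug-in predictions.} Let $\nu_t\in\Delta(X)$ be the empirical distribution of the first $t$ signals. Given a map $\psi:\Delta(X)\to\cS$, let $\hat s_t=\psi(\nu_t)$, with $\hat s_0$ arbitrary. Call $\psi$ \emph{regular at} $s$ if it sends $p(\cdot|s)$ to $s$ and is differentiable there. In that case let $\Sigma=D\psi\,\Omega\,D\psi^{\top}$, where $\Omega$ is the covariance matrix of $\nu_1$ under $s$.

\begin{claim}\label{C:plug}
Let $\psi$ be regular at $s$. Then, $\eta^{s}$-almost surely,
\[
\prod_{k<t}\frac{q(x_{k+1}|s)}{q(x_{k+1}|\hat s_k)}=t^{\tr(H\Sigma)/2+o(1)},\qquad
\prod_{k<t}\frac{p(x_{k+1}|s)}{p(x_{k+1}|\hat s_k)}=t^{\tr(I\Sigma)/2+o(1)}.
\]
\end{claim}

\emph{Proof of the Claim.} We use the strong law for martingales: a square-integrable martingale $M$ with predictable variation $\langle M\rangle$ satisfies $M_t=o(\langle M\rangle_t)+O(1)$ almost surely.

We first recall a classical computation (cf.\ Wei 1987). Let $\zeta_k$ be bounded i.i.d.\ variables with mean zero, variance $\tau^{2}$ and partial sums $Y_k$. Summing the increments of $Y_k^{2}/k$ gives
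\[
\Lambda_t:=\sum_{1\le k<t}\frac{Y_k^{2}}{k(k+1)}=\sum_{1\le k\le t}\frac{\zeta_k^{2}}k-\frac{Y_t^{2}}t+\sum_{1\le k<t}\frac{2Y_k\zeta_{k+1}}{k+1}.
\]
The first term on the right is $(\tau^{2}+o(1))\log t$. The second is $o(\log t)$ by the law of the iterated logarithm. The third is a martingale with predictable variation at most $4\tau^{2}\Lambda_t$. Hence $\Lambda_t/\log t\to\tau^{2}$. By polarization, $\Delta_k=\nu_k-p(\cdot|s)$ satisfies
\begin{equation}\label{E:qsl}
\frac1{\log t}\sum_{1\le k<t}\Delta_k\Delta_k^{\top}\to\Omega\qquad\text{almost surely}.
\end{equation}

Now $\hat s_k-s=D\psi\,\Delta_k+o(|\Delta_k|)$ and $\E^{s}[\sigma_q]=0$. By Taylor's formula, the conditional mean of $\log(q(x_{k+1}|s)/q(x_{k+1}|\hat s_k))$ given $h_k$ is
\[
\tfrac12(D\psi\,\Delta_k)^{\top}H(D\psi\,\Delta_k)+o(|\Delta_k|^{2}),
\]
and its conditional variance is $O(|\Delta_k|^{2})$. By (\ref{E:qsl}), the means sum to $(\tr(H\Sigma)/2+o(1))\log t$ and the variances to $O(\log t)$. The strong law for martingales gives the first formula. The second is the same argument with $p$ in place of $q$.\hfill$\square$

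\begin{claim}\label{C:poly}
For every $\psi$ there is an account, depending only on $\pi$, $q$ and $\psi$, with the following property. For almost every $s$ at which $\psi$ is regular, $\eta^{s}$-almost surely,
\[
\liminf_t\frac{\log W_t}{\log t}\ge\tfrac12\big(d-\tr(H\Sigma)\big).
\]
\end{claim}

\emph{Proof of the Claim.} Since $q$ is continuous and $\pi$ has full support, $q(\cdot|\hat s_t)$ belongs to $U_z$. Apply Lemma \ref{L:lock} with the corresponding returns in (\ref{E:returns}) and with $t_k=2^{k}$. At $t=2^{k}$, take $\varphi=1_{B_t}/\mu(B_t|h_t)$, where $B_t$ is the set of states within distance $b_t=t^{-1/2}\log t$ of $\hat s_t$.

Let $B'_t$ be the set of states within distance $2b_t$ of $s$. By the law of the iterated logarithm, $s\in B_t\subseteq B'_t$ for all large $t$. For such $t=2^{k}$,
\[
V(h_t)\varphi(s|h_t)\ge\Big(\prod_{j<t}\frac{q(x_{j+1}|\hat s_j)}{q(x_{j+1}|s)}\Big)\Big/\int_{B'_t}\frac{q(h_t|s')}{q(h_t|s)}\,\pi(ds').
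\]
By (\ref{E:cons}), the integral has $\eta^{s}$-expectation at most $\pi(B'_t)$. By Lebesgue's differentiation theorem, $\pi(B'_t)=O(b_t^{d})$ for almost every $s$. By Markov's inequality and the Borel--Cantelli lemma, the integral is eventually at most $k^{2}\pi(B'_t)\le t^{-d/2+o(1)}$. Together with Claim \ref{C:plug}, this gives the bound at the dates $2^{k}$. The lower bound in Lemma \ref{L:lock} is nondecreasing in $t$, so the same exponent holds along all dates.\hfill$\square$

\bigskip

\emph{Choice of estimators.} Consider the equation
\[
\sum_x\nu(x)\nabla\log p(x|s')=0
\]
in the pair $(\nu,s')$. Every pair $(p(\cdot|s),s)$ solves it, and the Jacobian in $s'$ there is $-I(s)$. By the implicit function theorem, the solutions with nonsingular Jacobian are covered by the graphs of countably many continuously differentiable maps with open domains. Extend each map arbitrarily to $\Delta(X)$. For every $s$, one of these maps is regular at $s$, and implicit differentiation gives $\Sigma=I^{-1}$. Claim \ref{C:poly} and Lemma \ref{L:accounts}(b) yield a single account with exponent at least $\theta(s)$.

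Now do the same with the equation $\sum_x\nu(x)\nabla\log q(x|s')=0$. The resulting countable family of maps depends only on $q$. The pair $(p(\cdot|s),s)$ is a solution because $\E^{s}[\sigma_q]=0$, and its Jacobian is $-H(s)$. So, if $H(s)$ is nonsingular, one of the maps is regular at $s$, with $\Sigma=H^{-1}JH^{-1}$. Claim \ref{C:poly} and Lemma \ref{L:accounts}(b) prove (c).

\emph{Upper bound in (b).} Take a map $\psi$ from the first family. Since $q$ is conservative at every state, $\beta(x|h_t)=p(x|\hat s_t)/q(x|\hat s_t)$ defines a rationalization. At every $s$ where $\psi$ is regular with $\Sigma=I^{-1}$, Claim \ref{C:plug} gives, almost surely,
\[
R_t=\prod_{k<t}\frac{p(x_{k+1}|\hat s_k)}{p(x_{k+1}|s)}\cdot\frac{q(x_{k+1}|s)}{q(x_{k+1}|\hat s_k)}=t^{-\theta(s)+o(1)}.
\]
By Lemma \ref{L:accounts}(c), every account has $\liminf W_tR_t<\infty$ $P$-almost surely. Hence $\liminf\log W_t/\log t\le\theta(s)$ $P$-almost surely on that set of states. The family is countable and these sets cover $\cS$, which completes the proof.\hfill$\blacksquare$

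\section*{References}

{\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Algoet, P., and T. Cover (1988). Asymptotic optimality and asymptotic equipartition properties of log-optimum investment. \emph{Annals of Probability} 16.

Berk, R. (1966). Limiting behavior of posterior distributions when the model is incorrect. \emph{Annals of Mathematical Statistics} 37.

Blume, L., and D. Easley (2006). If you're so smart, why aren't you rich? Belief selection in complete and incomplete markets. \emph{Econometrica} 74.

Catonini, E., and G. Lanzani (2022). A Dutch-book trap for misspecification. arXiv:2202.10121, revised version.

Cover, T. (1991). Universal portfolios. \emph{Mathematical Finance} 1.

Esponda, I., and D. Pouzo (2016). Berk--Nash equilibrium: A framework for modeling agents with misspecified models. \emph{Econometrica} 84.

Freedman, D., and R. Purves (1969). Bayes' method for bookies. \emph{Annals of Mathematical Statistics} 40.

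Frick, M., R. Iijima, and Y. Ishii (2023). Belief convergence under misspecified learning: A martingale approach. \emph{Review of Economic Studies} 90.

Gr\"unwald, P., and S. de Rooij (2005). Asymptotic log-loss of prequential maximum likelihood codes. arXiv:cs/0502004.

Gr\"unwald, P., and T. van Ommen (2017). Inconsistency of Bayesian inference for misspecified linear models, and a proposal for repairing it. \emph{Bayesian Analysis} 12.

Heath, D., and W. Sudderth (1978). On finitely additive priors, coherence, and extended admissibility. \emph{Annals of Statistics} 6.

Imkeller, P., and N. Perkowski (2015). The existence of dominating local martingale measures. \emph{Finance and Stochastics} 19.

Kabanov, Y., R. Liptser, and A. Shiryaev (1977). On the question of absolute continuity and singularity of probability measures. \emph{Mathematics of the USSR-Sbornik} 33.

Kalai, E., and E. Lehrer (1993). Rational learning leads to Nash equilibrium. \emph{Econometrica} 61.

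Karatzas, I., and C. Kardaras (2007). The num\'eraire portfolio in semimartingale financial models. \emph{Finance and Stochastics} 11.

Larsson, M., A. Ramdas, and J. Ruf (2025). The numeraire e-variable and reverse information projection. \emph{Annals of Statistics} 53.

Le Cam, L. (1973). Convergence of estimates under dimensionality restrictions. \emph{Annals of Statistics} 1.

Li, Z., and T. Liu (2026). Ranking learning biases under sequential sampling. arXiv:2612.42771.

Rissanen, J. (1986). Stochastic complexity and modeling. \emph{Annals of Statistics} 14.

Sandroni, A. (2000). Do markets favor agents able to make accurate predictions? \emph{Econometrica} 68.

Shmaya, E., and L. Yariv (2016). Experiments on decisions under uncertainty: A theoretical framework. \emph{American Economic Review} 106.

Vovk, V. (2023a). The diachronic Bayesian. arXiv:2308.13069.

Vovk, V. (2023b). Asymptotic uniqueness in long-term prediction. arXiv:2312.02033.

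Wei, C. Z. (1987). Adaptive prediction by least squares predictors in stochastic regression models with applications to time series. \emph{Annals of Statistics} 15.

White, H. (1982). Maximum likelihood estimation of misspecified models. \emph{Econometrica} 50.
\par}

\end{document}
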